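\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lat}{\mathscr{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\fall}{fall}
\DeclareMathOperator{\cone}{cone}
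\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\odim}{odim}

\begin{document}
\title{Framingtopes in optimal dimension and their lattice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The framingtope of a framed graph $G=(V,E)$ is a polytopal complex whose graph is the Hasse diagram of the framing lattice. We construct such a complex for every lattice quotient of every framing lattice. Its vertices are integer points of $\RR^r$, where $r=|E|-|V|+2-w$ and $w$ is the largest size of a directed cut of $G$. Comparing these points coordinatewise recovers the lattice. For the framing lattice itself, $r$ equals both the dimension of the framingtope and the order dimension of the lattice, so no smaller ambient space is possible. The construction rests on a classification of the congruences of framing lattices. An example shows that the two dimensions can differ for a proper quotient.
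\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A framing of a directed acyclic graph $G=(V,E)$ orders the edges entering and the edges leaving each vertex. Danilov, Karzanov, and Koshevoy~\cite{DKK} showed that every framing triangulates the flow polytope of $G$. Von Bell and Ceballos~\cite{vBC} showed that the dual graph of this triangulation is the Hasse diagram of a lattice, the \emph{framing lattice} $\Lat_{G,F}$. The weak order, the Tamari lattice, and many of their relatives arise in this way.

Fernandez de Soto, Ceballos, and von Bell~\cite{FCB} recently attached to each framing lattice a polytopal complex, the \emph{framingtope}, with one cell for each pure interval of the lattice. They realized it tropically in a space of dimension $|E|-|V|+2-|\Out(s)|$, where $s$ is the source of $G$. Their construction extends earlier ones for $\nu$-Tamari lattices~\cite{CPS} and for the $s$-weak order~\cite{GMPTY}.

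More is known in the classical examples. The permutahedron lives in a space of its own dimension, and a linear functional orients its graph as the weak order. Moreover, all lattice quotients of the weak order are realized by polytopes~\cite{PS,PPR}, and those of the $s$-weak order by polytopal complexes~\cite{PP}. It is natural to ask how much of this holds for an arbitrary framed graph. Let $w(G)$ be the largest number of edges in a directed cut of $G$, and put
\[
r(G)=|E|-|V|+2-w(G).
\]

\begin{theorem*}[Theorem~\ref{thm_main}]
Every lattice quotient $M$ of $\Lat_{G,F}$ is realized by a polytopal complex in $\RR^{r(G)}$ with integer vertices, such that:
\begin{enumerate}
\item the cells correspond to the pure intervals of $M$;
\item the order of $M$ is the coordinatewise order on the vertices.
\end{enumerate}
\end{theorem*}

In particular, the sum of the coordinates orients the graph of the complex as the Hasse diagram of $M$. The coordinates are given by one formula for all framed graphs. For the framing lattice itself, the ambient dimension is best possible in two senses.

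\begin{theorem*}[Theorem~\ref{thm_dimension}]
The dimension of the framingtope and the order dimension of $\Lat_{G,F}$ are both equal to $r(G)$.
\end{theorem*}

Along the way we classify the congruences of all framing lattices (Theorem~\ref{thm_congruences}). One might hope that every quotient has a realization satisfying (1) and (2) in the dimension of its own complex. We disprove this with a quotient of a weak order on multipermutations (Theorem~\ref{thm_counterexample}).

The closest work on the order is the extended abstract of Berggren and Chenevi\`ere~\cite{BC}, from which we take corners, bricks, and the labeling of covers by bricks. Their cubical coordinates describe the order of $\Lat_{G,F}$ by coordinatewise comparison, without realizing the cells. They bound the order dimension by the number $|E|-|V|+2-|K|$, where $K$ is the cut at the source or at the sink. This bound, like the ambient dimension in~\cite{FCB}, can exceed $r(G)$ by any amount (Example~\ref{ex_flath}). Exact order dimensions were known for special families, such as weak orders on multipermutations~\cite{Fla} and torsion classes of gentle trees~\cite{Seg}.

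The closest work on quotients is that of Philippe and Pilaud~\cite{PP}. They also allow tuples $s$ with zero entries and prove that their complexes have convex support; we address neither point. The plan of summing one convex function for each uncontracted join-irreducible element comes from shard polytopes~\cite{PPR,PP}. Our functions are modeled on these and on Harder--Narasimhan polytopes~\cite{BKT}, which were used for ample framings in~\cite{ABDMPT}. The lattice theory follows the patterns of arcs~\cite{Rea15} and of torsion classes~\cite{DIRRT}, but no representation theory is needed.

\section{Framing lattices}

This section fixes notation and states the results that we quote.

\subsection{Flows}
A \defn{flow graph} $G=(V,E)$ is a directed multigraph on $V=[n]$, $n\ge2$, whose edges go from smaller to larger vertices, with unique source $1$ and unique sink $n$. The other vertices are \defn{inner}. A \defn{route} is a path from $1$ to $n$. We identify paths with their indicator vectors in $\RR^E$.

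Let $W\subseteq\RR^E$ be the space of vectors whose inflow and outflow agree at every inner vertex. It has dimension $|E|-|V|+2$. The routes generate the cone $\calK=W\cap\RR_{\ge0}^E$ over the flow polytope. The interior of $\calK$ in $W$ consists of the flows that are positive on every edge.

A \defn{directed cut} is the set $K$ of edges leaving a vertex set $A$ such that $1\in A$, $n\notin A$, and no edge enters $A$. Each route contains exactly one edge of $K$.

\subsection{Routes, bricks, and crossings}
A \defn{framing} $F$ orders the sets $\In(v)$ and $\Out(v)$ linearly at each inner vertex $v$. We read these orders from top to bottom.

Following~\cite{BC}, a \defn{left corner} at $v$ is a pair $a=(a^+,a^-)$ of consecutive edges of $\In(v)$, with $a^+$ above $a^-$. We insert $a$ in the order between its two edges. \defn{Right corners} are defined in the same way from $\Out(v)$. A \defn{brick} is a triple $B=(a,P,b)$, where $P$ is a path of inner vertices, possibly a single vertex, $a$ is a left corner at its first vertex, and $b$ is a right corner at its last vertex.

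A \defn{track} is a route or a brick. At each inner vertex of its path, a track has an \defn{entrance} and an \defn{exit}. These are its edges at that vertex, except that a brick enters its first vertex by $a$ and exits its last vertex by $b$.

Given two tracks through an inner vertex $v$, follow them backwards from $v$ until their entrances differ. The one with the higher entrance there is \defn{higher before $v$}. This is a lexicographic, hence total, order on the parts of tracks that end at $v$. Being \defn{higher after $v$} is defined with exits.

A \defn{contact} of two tracks is a maximal common subpath, possibly a single vertex. A track \defn{rises across} another at a contact if it is strictly lower before and strictly higher after one, equivalently every, inner vertex of the contact. In that case the second track \defn{falls across} the first. A route \defn{rises through} the brick $(a,P,b)$ if it contains $P$ and rises across the brick; \defn{falling through} is defined likewise. Transitivity of the orders before and after a vertex gives the following.

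\begin{lemma}\label{lem_through}
If a route $R$ rises through $B$, then every route that falls across $B$ falls across $R$. The same holds with rising and falling exchanged.
\end{lemma}

Two symmetries will shorten our proofs. The \defn{flip} reverses all orders of the framing, and exchanges rising and falling. The \defn{half-turn} reverses all orders and all edges. It preserves rising and falling, and exchanges left and right corners.

\subsection{Framing lattices and pure intervals}
Two routes are \defn{coherent} if neither rises across the other. A \defn{clique} is a set of pairwise coherent routes. It \defn{covers} $G$ if every edge lies on one of its routes.

\begin{proposition}[\cite{DKK}]\label{prop_DKK}
The cones spanned by the cliques form a unimodular triangulation of $\calK$. In particular, every maximal clique is a basis of $W$, and every integer point of $\calK$ is a nonnegative integer combination of the routes of a clique.
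\end{proposition}

For maximal cliques, write $C\lessdot C'$ if $C'=(C\setminus\{R\})\cup\{R'\}$ and $R$ falls across $R'$. These relations generate the \defn{framing lattice} $\Lat=\Lat_{G,F}$. The flip reverses its order.

\begin{theorem}[{\cite[Lemma~1.1.10, Theorem~1.2.15, Corollaries~1.2.20 and~1.2.22]{vBC}}]\label{thm_vBC}
The poset $\Lat$ is a lattice, and its Hasse diagram is the dual graph of the triangulation. Moreover:
\begin{enumerate}
\item If $C\lessdot C'$ as above, then $R$ and $R'$ cross at exactly one contact $P$. Writing $R=X^+PY^-$ and $R'=X^-PY^+$, the routes $\Top=X^+PY^+$ and $\Bot=X^-PY^-$ belong to $C\cap C'$.
\item $C\le D$ if and only if no route of $D$ falls across a route of $C$.
\item The maximal cliques containing a clique $S$ form an interval $I_S=[C_{\min}(S),C_{\max}(S)]$.
\end{enumerate}
\end{theorem}

Here $X^+$ is higher than $X^-$ before $P$, and $Y^+$ is higher than $Y^-$ after $P$. A segment or a ray in the interior of $\calK$ with a generic starting point avoids all cones of codimension two. It therefore traces a walk in the Hasse diagram.

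A \defn{pure interval} of a finite lattice is an interval $[x,\,x\vee y_1\vee\dots\vee y_k]$, where $y_1,\dots,y_k$ are distinct upper covers of $x$ and $k\ge0$.

\begin{theorem}[{\cite[Theorems~3.9 and~5.1, Proposition~5.7]{FCB}}]\label{thm_FCB}
A clique is an interior face of the triangulation if and only if it covers $G$. The map $S\mapsto I_S$ is a bijection from these cliques to the pure intervals of $\Lat$. The pure interval given by $C$ and its upper covers $C_1,\dots,C_k$ corresponds to $S=C\cap C_1\cap\dots\cap C_k$.
\end{theorem}

A \defn{congruence} $\equiv$ is an equivalence relation on $\Lat$ compatible with meets and joins. Its classes $[C]$ are intervals, so it is determined by the covers that it \defn{contracts}, namely those with $C\equiv C'$. If $D$ is the top of its class, then $[C]\le[D]$ in the quotient $\Lat/{\equiv}$ if and only if $C\le D$.

\begin{example}[Running example]\label{ex_running}
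Let $G$ have four vertices, with two edges $e_{2i-1}$ above $e_{2i}$ from $i$ to $i+1$ for $i=1,2,3$. The lattice $\Lat$ is the weak order on $\mathfrak S_3$. There are four bricks: $B_2$ and $B_3$, whose paths are the vertices $2$ and $3$, and $B^+$ and $B^-$, whose paths are the edges $e_3$ and $e_4$.
\end{example}

\section{Quotient framingtopes: the main results}

We state the results here and prove them in Sections~\ref{sec_congruences}--\ref{sec_dimension}.

\begin{definition}\label{def_ordered}
An \defn{ordered realization} of a finite lattice $M$ is a map $\bx\colon M\to\RR^k$ such that:
\begin{enumerate}
\item the polytopes $\conv\bx(I)$, for $I$ a pure interval, are the nonempty cells of a polytopal complex, and $\conv\bx(I)$ has vertex set $\bx(I)$;
\item $p\le q$ in $M$ if and only if $\bx(p)\le\bx(q)$ coordinatewise.
\end{enumerate}
\end{definition}

The edges of such a complex are the pure intervals with two elements, that is, the covers of $M$.

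\begin{theorem}\label{thm_main}
For every framed graph $(G,F)$ and every congruence $\equiv$ of $\Lat_{G,F}$, the quotient $\Lat_{G,F}/{\equiv}$ has an ordered realization with values in $\ZZ^{r(G)}$.
\end{theorem}

We call the resulting complex the \defn{quotient framingtope}. When $\equiv$ is equality, it realizes the framingtope of~\cite{FCB}. The \defn{order dimension} $\odim M$ is the least $k$ for which some map $M\to\RR^k$ satisfies condition~(2).

\begin{theorem}\label{thm_dimension}
The framingtope of $(G,F)$ has dimension $r(G)$, and $\odim\Lat_{G,F}=r(G)$. Hence neither condition of Definition~\ref{def_ordered} can be met for $\Lat_{G,F}$ in a smaller dimension.
\end{theorem}

\begin{theorem}\label{thm_counterexample}
There is a quotient of a framing lattice whose quotient framingtope has dimension at most $3$ and whose order dimension is $r(G)=4$.
\end{theorem}

The congruences are described by the following relation on bricks.

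\begin{definition}
An \defn{upper side} is a path $\sigma$ of inner vertices, with at least one edge, from $p$ to $q$, such that:
\begin{itemize}
\item its first edge is not the top edge of $\Out(p)$;
\item its last edge is not the top edge of $\In(q)$;
\item it enters and exits each intermediate vertex by the top edges.
\end{itemize}
Let $b_\sigma$ be the right corner just above its first edge, and $a_\sigma$ the left corner just above its last edge. \defn{Lower sides} and their corners are defined by the flip.

If $\sigma$ is a side, the brick $(a,P_1\sigma P_2,b)$ \defn{splits} into $(a,P_1,b_\sigma)$ and $(a_\sigma,P_2,b)$. The \defn{subbricks} of $B$ are the bricks obtained from $B$ by zero or more successive splittings.
\end{definition}

Each cover of $\Lat$ is labeled by a brick; see Lemma~\ref{lem_label}.

\begin{theorem}\label{thm_congruences}
Whether a congruence $\equiv$ contracts a cover depends only on its label. Sending $\equiv$ to the set $\calB_\equiv$ of labels of uncontracted covers is a bijection from the congruences of $\Lat_{G,F}$ to the sets of bricks closed under taking subbricks.
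\end{theorem}

\begin{example}[Running example continued]
The edge $e_3$ is a lower side and $e_4$ is an upper side, so both $B^+$ and $B^-$ split into $B_2$ and $B_3$. There are seven closed sets, matching the seven congruences of the hexagon.
\end{example}

\section{Bricks and convex functions}

For a brick $B=(a,P,b)$ and a route $R$, let $\rise_B(R)$ and $\fall_B(R)$ count the contacts at which $R$ rises and falls across $B$. Define a linear form on $W$ by
\[
\nu_B(f)=\sum_{v\in P}\Biggl(\ \sum_{\substack{e\in\Out(v)\text{ above}\\ \text{the exit of }B}}f(e)\ -\sum_{\substack{e\in\In(v)\text{ above}\\ \text{the entrance of }B}}f(e)\Biggr).
\]
It involves only edges incident to $P$. On a route $R$, each contact with $B$ contributes $1$ if $R$ exits it above $B$, and $-1$ if $R$ enters it above $B$. Therefore
\begin{equation}\label{eq_nu}
\nu_B(R)=\rise_B(R)-\fall_B(R).
\end{equation}

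\subsection{Labels and bends}
In this subsection $C\lessdot C'$ is a cover, with the notation of Theorem~\ref{thm_vBC}(1), and $S=C\cap C'$. The clique $S$ is an interior face, so it covers $G$. The labeling below is that of~\cite{BC}.

\begin{lemma}\label{lem_label}
No route of $S$ lies strictly between $X^+$ and $X^-$ before the first vertex of $P$, or strictly between $Y^+$ and $Y^-$ after its last vertex. Consequently, the last edges of $X^\pm$ form a left corner $a$, and the first edges of $Y^\pm$ form a right corner $b$.

The brick $B=(a,P,b)$ is the \defn{label} of the cover. It satisfies $\nu_B(R)=-1$, $\nu_B(R')=1$, and $\nu_B=0$ on $S$.
\end{lemma}

\begin{proof}
Let $v$ be the first vertex of $P$, and suppose that $Q\in S$ is strictly lower than $R$ and strictly higher than $R'$ before $v$. By coherence, $Q$ is weakly lower than $R$ and weakly higher than $R'$ after $v$. This is impossible, since $R'$ is strictly higher than $R$ after $v$. As $S$ covers $G$, no edge lies between the last edges of $X^+$ and $X^-$. The other end is symmetric.

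The route $R$ falls through $B$ and $R'$ rises through $B$. By Lemma~\ref{lem_through}, no route of $S$ crosses $B$. Now apply~\eqref{eq_nu}.
\end{proof}

Let $H$ be a real function on routes. Denote by $H_C$ the linear form on $W$ that agrees with $H$ on $C$, and by $\widehat H$ the function on $\calK$ that equals $H_C$ on $\cone(C)$ for every $C$. The \defn{bend} of $H$ at the cover is
\[
\beta=H(R)+H(R')-H(\Top)-H(\Bot).
\]
If $B$ is the label of the cover, then
\begin{equation}\label{eq_bend}
H_{C'}-H_C=\beta\,\nu_B .
\end{equation}
Indeed, both sides vanish on $S$, and both equal $\beta$ on $R'=\Top+\Bot-R$. If all bends are nonnegative, then $\widehat H$ is convex along generic segments, and hence convex on $\calK$.

\begin{proposition}\label{prop_bend}
Let $B$ be a brick. At a cover with label $B'$, the functions $\rise_B$ and $\fall_B$ have the same bend $\beta\in\{0,1\}$. If $B'=B$ then $\beta=1$, and if $\beta=1$ then $B'$ is a subbrick of $B$.
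\end{proposition}

\begin{proof}
The two bends agree by~\eqref{eq_nu}. Write $B=(a,P,b)$ and $B'=(a',P',b')$, where $P'$ runs from $v$ to $v'$. The four routes of the cover are $X^\varepsilon P'Y^\eta$ with $\varepsilon,\eta\in\{+,-\}$.

Consider their contacts with $B$. Those that end before $v'$ do not depend on $\eta$, and those that end at or after $v'$ but begin after $v$ do not depend on $\varepsilon$. All of these cancel in $\beta$. Thus $\beta=0$ unless $P'\subseteq P$, in which case only the contacts containing $P'$ remain.

Let $\alpha^\varepsilon=1$ if $X^\varepsilon$ is lower than $B$ before $v$, let $\gamma^\eta=1$ if $Y^\eta$ is higher than $B$ after $v'$, and let these numbers be $0$ otherwise. Then
\[
\beta=\alpha^+\gamma^-+\alpha^-\gamma^+-\alpha^+\gamma^+-\alpha^-\gamma^-=(\alpha^--\alpha^+)(\gamma^+-\gamma^-).
\]
Both factors lie in $\{0,1\}$. So $\beta=1$ exactly when $P'\subseteq P$ and $B$ lies between $X^+$ and $X^-$ before $v$ and between $Y^+$ and $Y^-$ after $v'$. This holds for $B=B'$.

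Suppose that $\beta=1$. If $P$ begins at $v$, then $a=a'$. Otherwise, we claim that $P$ contains a side $\sigma$ with $a_\sigma=a'$. The brick $B$ enters $v$ by one of the two edges of $a'$. Up to the flip, this is the last edge of $X^+$. The contact of $\Top$ with $B$ that contains $v$ then begins at a vertex $u<v$, where $X^+$ enters above $B$, hence not by the bottom edge.

Let $p$ be the last vertex of $X^+$ before $v$ at which $X^+$ does not both enter and exit by the bottom edges. Then $p\ge u$. Assume that $X^+$ exits $p$ by the bottom edge, so that it does not enter $p$ by the bottom edge. Choose $Q\in S$ entering $p$ by the bottom edge. Since $Q$ is coherent with $\Top$, it is weakly lower than $\Top$ after $p$. As $\Top$ takes only bottom exits from $p$ until it reaches $v$, the route $Q$ follows it up to $v$. Then $Q$ lies strictly between $X^+$ and $X^-$ before $v$, contradicting Lemma~\ref{lem_label}. Hence the part of $X^+$ from $p$ to $v$ is a lower side contained in $P$, which proves the claim.

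By the half-turn, either $P$ ends at $v'$ and $b=b'$, or $P$ contains a side $\sigma'$ with $b_{\sigma'}=b'$. So at most two splittings turn $B$ into $B'$.
\end{proof}

In particular, $\widehat{\rise}_B$ and $\widehat{\fall}_B$ are convex and nonnegative, so their zero sets are convex cones.

\subsection{The two lattice elements of a brick}
For $B=(a,P,b)$, let $R_B$ be the route that contains $a^-Pb^+$, enters every inner vertex before $P$ by the top edge, and exits every inner vertex after $P$ by the bottom edge. It rises through $B$. A rise begins where the entrance is not the top edge and ends where the exit is not the bottom edge. Therefore:
\begin{equation}\label{eq_inside}
\text{every contact at which $R_B$ rises across a track is contained in $P$.}
\end{equation}
Since $a^-$ and $b^+$ are adjacent to the corners of $B$, it follows that a route falling across $R_B$ also falls across $B$.

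Put $j_B=C_{\min}(\{R_B\})$, and let $m_B\in\Lat$ be the element given by the same definition after the flip.

\begin{proposition}\label{prop_jm}
Let $B,B'$ be bricks and $C,D\in\Lat$.
\begin{enumerate}
\item No route of $C$ falls across $B$ if and only if $j_B\le C$. No route of $C$ rises across $B$ if and only if $C\le m_B$. In particular, $j_B\not\le m_B$.
\item If a route of $C$ rises through $B$, then $j_B\le C$. If a route of $C$ falls through $B$, then $C\le m_B$.
\item $j_B\le m_{B'}$ if and only if $R_B$ does not rise across $B'$.
\item If $C\not\le D$, then some brick $B$ satisfies $j_B\le C$ and $D\le m_B$.
\item Every brick labels a cover.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $j_B\le C$, then no route of $C$ falls across $R_B$ by Theorem~\ref{thm_vBC}(2). So none falls across $B$, by Lemma~\ref{lem_through}.

Conversely, suppose that no route of $C$ falls across $B$. Take a generic $f\in\cone(C)$ and follow the ray $f+\lambda R_B$, $\lambda\ge0$. It stays in the zero set of $\widehat{\fall}_B$, so no clique that it visits has a route falling across $B$. Suppose that the ray passes upwards through a cover $D\lessdot D'$ with label $B'$. Then $\nu_{B'}(R_B)>0$ by Lemma~\ref{lem_label}, so $R_B$ rises across $B'$. The route of $D\setminus D'$ falls through $B'$. It therefore falls across $R_B$, and so across $B$, a contradiction. Thus the walk only goes down. Its last cone contains $R_B$, so $C\ge j_B$.

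The second statement follows by the flip, and the third holds because $R_B\in j_B$ rises across $B$.

(2) Combine (1) with Lemma~\ref{lem_through}.

(3) If $j_B\le m_{B'}$, apply (1) to $R_B\in j_B$. Conversely, suppose that $\rise_{B'}(R_B)=0$. For generic $f\in\cone(m_{B'})$, the ray $f+\lambda R_B$ stays in the zero set of $\widehat{\rise}_{B'}$. Its last clique $D$ contains $R_B$ and has no route rising across $B'$. Hence $j_B\le D\le m_{B'}$.

(4) By Theorem~\ref{thm_vBC}(2), a route of $D$ falls across a route of $C$ at some contact $P$. Choose a corner $a$ between their entrances and a corner $b$ between their exits, and apply (2) to $(a,P,b)$.

(5) Let $B=(a,P,b)$. Since $j_B\not\le m_B$, there is a cover $C\lessdot j_B$ with $j_B\wedge m_B\le C$. Let $B'=(a',P',b')$ be its label. As $R_B\notin C$, the route $R_B$ is the one added by this cover. So it contains $a'^-P'b'^+$, and $P'\subseteq P$ by~\eqref{eq_inside}.

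By (1) and (2), $j_{B'}\le j_B$ and $j_{B'}\not\le C$. Hence $j_{B'}\not\le m_B$. By (3) and~\eqref{eq_inside}, the contact of $R_{B'}$ with $B$ that contains $P'$ is exactly $P'$. Thus $a'^-$ and $b'^+$ are not edges of $P$. Since they are edges of $R_B$, we get $P'=P$ and $B'=B$.
\end{proof}

\section{Bricks and lattice congruences}\label{sec_congruences}

This section proves Theorem~\ref{thm_congruences}. Fix a congruence $\equiv$, and call a brick $B$ \defn{contracted} if $[j_B]\le[m_B]$, that is, if $j_B\wedge m_B\equiv j_B$.

\begin{lemma}\label{lem_contracted}
A cover is contracted if and only if its label is contracted.
\end{lemma}

\begin{proof}
Let $C\lessdot C'$ have label $B$. By Proposition~\ref{prop_jm}, $C\le m_B$, $j_B\le C'$, and $j_B\not\le m_B$. Hence $C\vee j_B=C'$ and $C'\wedge m_B=C$, and so $C\wedge j_B=j_B\wedge m_B$. Taking the meet with $j_B$ turns $C\equiv C'$ into $j_B\wedge m_B\equiv j_B$. Taking the join with $C$ does the reverse.
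\end{proof}

By Proposition~\ref{prop_jm}(5), $\calB_\equiv$ is therefore the set of uncontracted bricks.

\begin{lemma}\label{lem_forcing}
If $B$ splits into $B_1$ and $B_2$, and one of $B_1,B_2$ is contracted, then $B$ is contracted.
\end{lemma}

\begin{proof}
Up to the flip, $B=(a,P_1\sigma P_2,b)$ for an upper side $\sigma$, with $B_1=(a,P_1,b_\sigma)$ and $B_2=(a_\sigma,P_2,b)$. Write $j,j_1,j_2$ and $m,m_1,m_2$ for the elements attached to $B,B_1,B_2$.

No route enters or exits above $B$ at an intermediate vertex of $\sigma$. So a fall across $B$ begins in $P_1$ or in $P_2$. Since $\sigma$ runs just below $b_\sigma$ and $a_\sigma$, it restricts to a fall across $B_1$ or $B_2$, respectively. Likewise, a rise across $B$ ends in $P_1$ or in $P_2$, and restricts to a rise across $B_1$ or $B_2$. Proposition~\ref{prop_jm}(1) gives
\begin{equation}\label{eq_ext}
j\le j_1\vee j_2,\qquad m_1\wedge m_2\le m.
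\end{equation}

Next we apply Proposition~\ref{prop_jm}(3) and~\eqref{eq_inside} three times. The route $R_{B_1}$ does not rise across $B_2$, because $P_1$ and $P_2$ are disjoint. The route $R_{B_2}$ does not rise across $B$, because its contact with $B$ along $P_2$ also contains the last edge of $\sigma$. The route $R_B$ does not rise across $B_1$, because it exits $P_1$ below $b_\sigma$. Thus
\begin{equation}\label{eq_orth}
j_1\le m_2,\qquad j_2\le m,\qquad j\le m_1.
\end{equation}

We now use~\eqref{eq_ext} and~\eqref{eq_orth} in the quotient. If $[j_1]\le[m_1]$, then $[j_1]\le[m_1]\wedge[m_2]\le[m]$, and so $[j]\le[j_1]\vee[j_2]\le[m]$. If $[j_2]\le[m_2]$, then $[j]\le[j_1]\vee[j_2]\le[m_2]$, and so $[j]\le[m_1]\wedge[m_2]\le[m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_congruences}]
By Lemmas~\ref{lem_contracted} and~\ref{lem_forcing}, the set $\calB_\equiv$ determines $\equiv$ and is closed under taking subbricks.

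Conversely, let $\calB$ be closed. Write $C\sim D$ if $j_B\le C\Leftrightarrow j_B\le D$ for all $B\in\calB$. This equivalence relation is compatible with meets. Let $C\lessdot C'$ have label $B'$. If $B'\in\calB$, then $C\not\sim C'$. If $B'\notin\calB$, then $(\fall_B)_C=(\fall_B)_{C'}$ for all $B\in\calB$, by Proposition~\ref{prop_bend}. This form is zero exactly when $j_B\le C$, so $C\sim C'$.

If $C\sim D$, then all elements between $C\wedge D$ and $C$, or between $C\wedge D$ and $D$, are equivalent to $C$. So the classes of $\sim$ are the connected components of the graph of covers with labels outside $\calB$. This description is invariant under the flip, so $\sim$ is also compatible with joins. It is thus a congruence, and $\calB_\sim=\calB$.
\end{proof}

\begin{corollary}\label{cor_separate}
If $[C]\not\le[D]$, then some $B\in\calB_\equiv$ satisfies $j_B\le C$ and $D\le m_B$.
\end{corollary}

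\begin{proof}
We may assume that $D$ is the top of its class, so that $C\not\le D$. Let $C_0$ be minimal with $C_0\le C$ and $C_0\not\le D$. Proposition~\ref{prop_jm}(4) gives a brick $B$ with $j_B\le C_0$ and $D\le m_B$. Then $j_B\not\le D$, so $j_B=C_0$. By minimality, $j_B\wedge m_B\le D$. Since $[j_B]\not\le[D]$, we get $j_B\wedge m_B\not\equiv j_B$.
\end{proof}

\section{Quotient framingtopes: a geometric realization}

The proof of Theorem~\ref{thm_main} has three steps. We build the complex in the dual space $W^*$, project it along a largest directed cut, and choose the heights so that the coordinates detect the order.

\subsection{The complex of a height function}
A function $H$ on routes is \defn{adapted} to $\equiv$ if its bend is zero at contracted covers and positive at all other covers. By Proposition~\ref{prop_bend} and Theorem~\ref{thm_congruences},
\begin{equation}\label{eq_height}
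H=\sum_{B\in\calB_\equiv}t_B\rise_B
\end{equation}
is adapted for any positive weights $t_B$. For an adapted $H$, consider the polyhedron
\[
\Pi=\{\varphi\in W^*:\ \varphi(R)\le H(R)\text{ for all routes }R\}.
\]

\begin{proposition}\label{prop_complex}
The map $[C]\mapsto H_C$ is a bijection from $\Lat/{\equiv}$ to the vertices of $\Pi$. The vertex sets of the nonempty bounded faces of $\Pi$ are the images of the pure intervals of $\Lat/{\equiv}$. A pure interval given by $k$ upper covers corresponds to a face of dimension $k$.
\end{proposition}

\begin{proof}
The function $\widehat H$ is convex, so $H_C\le\widehat H$ on $\calK$. Hence $H_C\in\Pi$, and the region where $\widehat H=H_C$ is convex. If $C\equiv D$, then $H_C=H_D$ by~\eqref{eq_bend}. Conversely, if $H_C=H_D$, then a generic segment from $\cone(C)$ to $\cone(D)$ stays in this region. It crosses only covers with zero bend, so $C\equiv D$. The region is full-dimensional and convex, and is therefore the union of the cones of the class $[C]$.

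The maximum of $\varphi(f)$ over $\Pi$ is finite exactly when $f\in\calK$, and then equals $\widehat H(f)$. Let $\Pi_f$ be the face where it is attained. If $f$ is interior to $\cone(C)$, then $\Pi_f=\{H_C\}$. Such points are dense in $\calK$, so the vertices of $\Pi$ are the forms $H_C$.

The recession cone of $\Pi$ consists of the forms that are nonpositive on $\calK$. So $\Pi_f$ is bounded exactly when $f$ is interior to $\calK$, that is, when $f$ lies in the relative interior of $\cone(S)$ for a clique $S$ covering $G$. In that case $H_C\in\Pi_f$ if and only if $f$ lies in a cone of the class $[C]$, that is, if and only if $[C]$ meets $I_S$. By Theorem~\ref{thm_FCB}, the bounded faces thus correspond to the images in $\Lat/{\equiv}$ of the pure intervals of $\Lat$.

The quotient map preserves joins, sends intervals onto intervals, and sends each cover to a cover or to a point. So these images are pure intervals. Conversely, let $C$ be the top of its class. Every upper cover $[D]$ of $[C]$ is the class of an upper cover of $C$, namely of any one below $C\vee D$. Hence a pure interval given by $[C]$ and $k$ upper covers is the image of a pure interval $I_S$ given by $C$ and $k$ upper covers.

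Here $|S|=\dim W-k$, and all points of the corresponding face agree with $H$ on $S$. So its dimension is at most $k$. By~\eqref{eq_bend}, the face contains segments in the directions $\nu_B$ for the $k$ labels $B$. These forms are linearly independent, because each is nonzero on exactly one route of $C$ and these routes are distinct.
\end{proof}

\subsection{Projecting along a directed cut}
Fix a directed cut $K$ with $|K|=w(G)$, given by a vertex set $A$. Renumber the vertices so that those of $A$ come first. Let $r=r(G)$ and
\[
Z=\{f\in W:\ f(e)=0\text{ for all }e\in K\}.
\]
Restriction $W\to\RR^K$ is surjective, since every edge of $K$ lies on a route that avoids the rest of $K$. Thus $\dim Z=r$.

List the left corners at vertices of $A$ by decreasing vertex, followed by the right corners at vertices outside $A$ by increasing vertex. Break ties arbitrarily. An edge not in $K$ either has its head in $A$ or has its tail outside $A$, so the list has $|E|-|K|-(|V|-2)=r$ entries $c_1,\dots,c_r$.

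For a brick $B=(a,P,b)$, the corner $b$ is on the list if $P$ ends outside $A$, and we define the \defn{level} $\ell(B)$ by $c_{\ell(B)}=b$. Otherwise $P$ lies in $A$, and we define it by $c_{\ell(B)}=a$.

If $c_i$ is a left corner at $v$, let $Q^+$ and $Q^-$ be the paths from the source to $v$ with last edges $c_i^+$ and $c_i^-$ that enter every earlier inner vertex by the top edge and by the bottom edge, respectively. Put
\[
z_i=Q^--Q^+.
\]
If $c_i$ is a right corner, define $z_i$ by the half-turn. It is then the path to the sink that starts with $c_i^+$ and takes top exits, minus the path that starts with $c_i^-$ and takes bottom exits.

\begin{lemma}\label{lem_basis}
The vectors $z_1,\dots,z_r$ form a basis of $Z$. For every brick $B$ we have $\nu_B(z_i)\ge0$. Moreover, $\nu_B(z_i)=0$ if $\ell(B)<i$, and $\nu_B(z_i)=1$ if $\ell(B)=i$.
\end{lemma}

\begin{proof}
Each $z_i$ lies in $Z$. For a left corner $c_i$ at $v$, the vector $z_i$ is supported on edges with head at most $v$, and it restricts to $c_i^--c_i^+$ on $\In(v)$. So the vectors of the left corners are linearly independent. The same holds for the right corners, and the two families have disjoint supports.

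Let $c_i$ be a left corner at $v$, and let $Y$ be any path from $v$ to the sink. We compute $\nu_B(z_i)=\nu_B(Q^-Y)-\nu_B(Q^+Y)$ from~\eqref{eq_nu}. Contacts that begin after $v$ cancel. At a contact that ends before $v$, the route $Q^-Y$ cannot fall and the route $Q^+Y$ cannot rise, so these contacts contribute nonnegatively. If $v$ lies on $B$, the two contacts containing $v$ together contribute $1$ if $B$ is between $Q^+$ and $Q^-$ before $v$, and $0$ otherwise.

Hence $\nu_B(z_i)\ge0$. If $B$ begins at or after $v$, then $\nu_B(z_i)$ is $1$ if $c_i$ is the left corner of $B$, and $0$ otherwise. This covers all bricks with $\ell(B)\le i$.

For a right corner $c_i$ at $v$, apply the half-turn, and note that every brick with $\ell(B)\le i$ ends at or before $v$.
\end{proof}

The next lemma plays the role of the Cayley trick in~\cite{CPS,GMPTY,FCB}, for an arbitrary directed cut.

\begin{lemma}\label{lem_projection}
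The map $\pi\colon W^*\to\RR^r$, $\pi(\varphi)=(\varphi(z_1),\dots,\varphi(z_r))$, is injective on the union of the bounded faces of $\Pi$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\varphi'$ lie in bounded faces and have the same image. Then $\varphi'-\varphi$ vanishes on $Z$, so it has the form $f\mapsto\sum_{e\in K}y_ef(e)$. Fix $e\in K$. The form $\varphi$ agrees with $H$ on a clique that covers $G$, and in particular on a route $R$ through $e$. Therefore $y_e=\varphi'(R)-H(R)\le0$. Exchanging $\varphi$ and $\varphi'$ gives $y_e\ge0$.
\end{proof}

Define
\begin{equation}\label{eq_coordinates}
\bx([C])=\pi(H_C),\qquad\text{that is,}\qquad x_i([C])=H_C(z_i).
\end{equation}

\begin{corollary}\label{cor_oriented}
For every adapted $H$, the map $\bx$ satisfies condition~(1) of Definition~\ref{def_ordered}. Along every cover of $\Lat/{\equiv}$, all coordinates weakly increase and at least one strictly increases.
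\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop_complex} and Lemma~\ref{lem_projection}. The second follows from~\eqref{eq_bend} and Lemma~\ref{lem_basis}.
\end{proof}

\begin{remark}
Apart from the value of $r$, this subsection applies to any directed cut. Take the cut at the source, the trivial congruence, and $H=-h$ with $h$ admissible in the sense of~\cite{FCB}. We recover their tropical framingtope, up to a linear isomorphism. So every tropical framingtope is oriented by a linear functional.
\end{remark}

\subsection{Vertex coordinates}
For a brick $B$ and $C\in\Lat$, put $g_{B,i}(C)=(\rise_B)_C(z_i)$. By Proposition~\ref{prop_jm}(1) and~\eqref{eq_nu}, the form $(\rise_B)_C$ is $0$ for $C\le m_B$ and is $\nu_B$ for $C\ge j_B$. Along each cover it either stays the same or gains $\nu_{B'}$ for a subbrick $B'$ of $B$. Following a maximal chain through $C$ and using Lemma~\ref{lem_basis}, we see that $g_{B,i}(C)$ is an integer with
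\begin{equation}\label{eq_bounds}
0\le g_{B,i}(C)\le\nu_B(z_i).
\end{equation}
In particular, it is $0$ if $\ell(B)<i$, and it is $0$ or $1$ if $\ell(B)=i$. Let
\[
\mathcal E_i(C)=\{B:\ \ell(B)=i,\ g_{B,i}(C)=1\}.
\]
The routes used in the next proof are the cornering routes of~\cite{BC}.

\begin{lemma}\label{lem_nested}
For fixed $i$, the sets $\mathcal E_i(C)$, $C\in\Lat$, are totally ordered by inclusion.
\end{lemma}

\begin{proof}
Let $c_i$ be a left corner at $v$; the other case follows by the half-turn. Of any two routes of $C$ through $v$, one is weakly higher than the other both before and after $v$. Since $C$ covers $G$, it has a lowest route $X^+Y'$ through $c_i^+$ and a highest route $X^-Y$ through $c_i^-$, where both routes are cut at $v$.

Every route of $C$ through $v$ is weakly higher than $X^+Y'$ on both sides of $v$, or weakly lower than $X^-Y$ on both sides. So it does not cross $X^+Y$ at $v$. A contact with $X^+Y$ that avoids $v$ is a contact with $X^+Y'$ or with $X^-Y$. Hence $X^+Y$ is coherent with all of $C$, and $X^+Y\in C$ by maximality.

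Let $\ell(B)=i$, so that $B$ begins with $c_i$. The form $(\rise_B)_C$ is a sum of forms $\nu_{B'}$ for subbricks $B'$ of $B$. It therefore involves no edge with head smaller than $v$. The vectors $z_i$ and $X^-Y-X^+Y$ differ only on such edges, so
\[
g_{B,i}(C)=\rise_B(X^-Y)-\rise_B(X^+Y).
\]
This equals $1$ exactly when $Y$ is higher than $B$ after $v$. Thus $\mathcal E_i(C)$ is a final segment of the bricks of level $i$, in their top-to-bottom order after $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose a positive integer $N$ larger than $\sum_B\nu_B(z_i)$ for every $i$, the sum being over all bricks. Use the weights $t_B=N^{r-\ell(B)}$ in~\eqref{eq_height}. Then~\eqref{eq_coordinates} becomes
\begin{equation}\label{eq_final}
x_i([C])=\sum_{B\in\calB_\equiv}N^{r-\ell(B)}\,g_{B,i}(C),
\end{equation}
which is an integer. By Corollary~\ref{cor_oriented}, condition~(1) of Definition~\ref{def_ordered} holds, and $[C]\le[D]$ implies $\bx([C])\le\bx([D])$.

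By~\eqref{eq_bounds} and the choice of $N$,
\[
x_i([C])=N^{r-i}\bigl(|\mathcal E_i(C)\cap\calB_\equiv|+\epsilon\bigr)\qquad\text{with }0\le\epsilon<1.
\]
Suppose that $[C]\not\le[D]$. Corollary~\ref{cor_separate} gives $B\in\calB_\equiv$ with $j_B\le C$ and $D\le m_B$. For $i=\ell(B)$, this brick lies in $\mathcal E_i(C)$ but not in $\mathcal E_i(D)$. By Lemma~\ref{lem_nested}, $\mathcal E_i(D)\cap\calB_\equiv$ is a proper subset of $\mathcal E_i(C)\cap\calB_\equiv$. Therefore $x_i([C])>x_i([D])$.
\end{proof}

\begin{example}[Running example continued]
Take $K=\{e_3,e_4\}$, so that $r=2$, $z_1=e_2-e_1$, and $z_2=e_5-e_6$. The brick $B_2$ has level $1$, the other three have level $2$, and we may take $N=4$. The two maximal chains of $\Lat$ have labels $B_2,B^+,B_3$ and $B_3,B^-,B_2$. Formula~\eqref{eq_final} sends them to
\[
(0,0),\ (5,0),\ (6,1),\ (6,3)\qquad\text{and}\qquad(0,0),\ (0,2),\ (1,3),\ (6,3).
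\]
Contracting $B^+$ gives the Tamari lattice, realized by the pentagon with vertices $(0,0)$, $(5,0)$, $(5,2)$, $(1,2)$, and $(0,1)$.
\end{example}

\begin{corollary}
If the routes that are coherent with all routes cover $G$, then every quotient of $\Lat_{G,F}$ is realized by a single polytope.
\end{corollary}

\begin{proof}
These routes form an interior face $S$ with $I_S=\Lat$. So the whole of $\Lat/{\equiv}$ is a pure interval.
\end{proof}

This includes the existence of quotientopes for the weak order~\cite{PS}.

\section{The optimal dimension}\label{sec_dimension}

\subsection{Framing lattices}
Let $\Gamma_\equiv$ be the graph on $\calB_\equiv$ in which $B$ and $B'$ are adjacent if $j_B\le m_{B'}$ and $j_{B'}\le m_B$. It has no loops. Denote its clique number by $\omega$ and its chromatic number by $\chi$. Bounding order dimension by colorings is a standard method; see~\cite{Rea03,Seg}.

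\begin{lemma}\label{lem_chain}
If the quotient framingtope has dimension $k$, then
\[
k\le\omega(\Gamma_\equiv)\le\chi(\Gamma_\equiv)\le\odim(\Lat/{\equiv})\le r(G).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_complex} and its proof, some $C\in\Lat$ has $k$ uncontracted upper covers $C_1,\dots,C_k$. Let $B_1,\dots,B_k$ be their labels. For $p\ne q$, the clique $C_p$ contains the route of $C\setminus C_q$, which falls through $B_q$. So $j_{B_p}\le C_p\le m_{B_q}$ by Proposition~\ref{prop_jm}(2). The labels are thus pairwise adjacent, and $k\le\omega(\Gamma_\equiv)$.

Let $y$ be a coordinatewise embedding of $\Lat/{\equiv}$. Color each $B\in\calB_\equiv$ by an index $i$ with $y_i([j_B])>y_i([m_B])$. Two adjacent bricks of color $i$ would give
\[
y_i([j_B])>y_i([m_B])\ge y_i([j_{B'}])>y_i([m_{B'}])\ge y_i([j_B]).
\]
So the coloring is proper. The last inequality of the lemma follows from Theorem~\ref{thm_main}.
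\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dimension}]
By Lemma~\ref{lem_chain}, it suffices to find a cell of dimension at least $r(G)$. Order the edges by $e<e'$ if some route uses $e$ before $e'$. Every chain lies on a route. Every antichain lies in a directed cut: take for $A$ the set of vertices from which the tail of one of its edges can be reached. By Dilworth's theorem~\cite{Dil}, the edges of $G$ are therefore covered by at most $w(G)$ routes.

The sum of these routes is a positive integer flow of total value at most $w(G)$. By Proposition~\ref{prop_DKK}, it is a combination, with positive integer coefficients, of the routes of a clique $S$. Then $S$ covers $G$ and $|S|\le w(G)$. The cell of $I_S$ has dimension $\dim W-|S|\ge r(G)$.
\end{proof}

\begin{remark}
The order dimension of $\Lat_{G,F}$ is thus independent of the framing. By~\cite[Section~4.3]{FCB}, the coefficients of the $h^*$-polynomial of the flow polytope count the elements of $\Lat_{G,F}$ by their number of upper covers. So the order dimension is the degree of this polynomial.
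\end{remark}

\subsection{The multioruga case}
The \defn{multioruga graph} of type $(k_0,\dots,k_d)$ is a path of $d+1$ bundles of parallel edges, of sizes $k_0+1,\dots,k_d+1$, framed by its plane drawing. Its framing lattice is the weak order on words with $k_i$ copies of the letter $i$~\cite{vBC}.

\begin{example}\label{ex_flath}
The directed cuts are the bundles, so
\[
r(G)=k_0+\dots+k_d-\max_ik_i.
\]
Theorem~\ref{thm_dimension} recovers Flath's determination of the order dimension of these lattices~\cite{Fla}. For type $(1,k,1)$ with $k\ge1$, our realization lies in the plane, whereas those of~\cite{FCB} and~\cite{BC} use $k+1$ coordinates.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm_counterexample}]
Take the multioruga graph of type $(3,1,3)$, for which $r(G)=4$. Its two inner vertices $u<v$ are joined by an upper edge $e^+$ and a lower edge $e^-$. At $u$ there are left corners $a_1,a_2,a_3$, from top to bottom, and one right corner $b$. At $v$ there are one left corner $a$ and right corners $b_1,b_2,b_3$, from top to bottom. The bricks are
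\[
X_i=(a_i,u,b),\quad Y_k=(a,v,b_k),\quad T_{ik}=(a_i,e^+,b_k),\quad D_{ik}=(a_i,e^-,b_k).
\]
The proper subbricks of $T_{ik}$ and of $D_{ik}$ are $X_i$ and $Y_k$. By Theorem~\ref{thm_congruences}, there is a congruence with
\[
\calB_\equiv=\{X_1,X_2,X_3,\ Y_1,Y_2,Y_3,\ T_{12},T_{21},\ D_{23},D_{32}\}.
\]

Using~\eqref{eq_inside}, we list the bricks across which each route $R_B$ rises:
\[
\begin{array}{c|l}
B & \text{bricks across which $R_B$ rises}\\ \hline
X_i & X_p \text{ and } D_{pq} \text{ with } p\le i\\
Y_k & Y_q \text{ and } T_{pq} \text{ with } q\ge k\\
T_{ik} & X_p \text{ and } D_{pq} \text{ with } p\le i;\quad T_{pq} \text{ with } p\le i,\ q\ge k\\
D_{ik} & Y_q \text{ and } T_{pq} \text{ with } q\ge k;\quad D_{pq} \text{ with } p\le i,\ q\ge k.
\end{array}
\]
By Proposition~\ref{prop_jm}(3), this determines $\Gamma_\equiv$. No two of its vertices with the same letter are adjacent, and every $X_i$ is adjacent to every $Y_k$. The remaining neighborhoods are
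\[
\begin{aligned}
T_{12}&:\ X_2,X_3,Y_3,D_{23}, &\qquad D_{23}&:\ X_1,Y_1,Y_2,T_{12},\\
T_{21}&:\ X_3,Y_2,Y_3,D_{32}, &\qquad D_{32}&:\ X_1,X_2,Y_1,T_{21}.
\end{aligned}
\]
Four pairwise adjacent vertices would include a $T$ and a $D$. An adjacent pair of this kind has no common neighbor, so $\omega(\Gamma_\equiv)\le3$.

Suppose that $\Gamma_\equiv$ has a proper coloring with three colors. The $X_i$ and the $Y_k$ use disjoint sets of colors, so one of these two families is monochromatic. Exchanging $X$ with $Y$ and transposing double indices is an automorphism of $\Gamma_\equiv$, so we may assume that it is the $Y_k$. Each of the other seven vertices has a neighbor among the $Y_k$, so these seven use only two colors. But they contain the $5$-cycle
\[
X_1,\ D_{23},\ T_{12},\ X_2,\ D_{32}.
\]
Hence $\chi(\Gamma_\equiv)\ge4$, and the theorem follows from Lemma~\ref{lem_chain}.
\end{proof}

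For a framing lattice, the least dimension of an ordered realization is thus exactly $r(G)$. For a proper quotient, it lies between the order dimension and $r(G)$, and it can exceed the dimension of the complex. We have not determined it in general. We also do not know whether every quotient framingtope can be realized in its own dimension when condition~(2) of Definition~\ref{def_ordered} is dropped.

\end{document}
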